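# Generalized multiplicities of determinantal ideals of every size: generic, skew-symmetric and symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li computed the higher multiplicities $\epsilon^j$ and $\mathfrak J^j$ of maximal minors and sub-maximal Pfaffians. We treat minors and Pfaffians of every size, including minors of symmetric matrices. We determine the cohomological degrees in which the lengths are finite, and we give formulas for the limits. We also prove that $\epsilon^j$ exists and is rational for every GL-invariant ideal, whenever the lengths are finite. The main new ingredient is the computation of $H^\bullet_{\mathfrak m}(S/I)$ for all invariant ideals $I$ on symmetric matrices.

## 1. Introduction

We work over $\mathbb C$, with $\dim W=n$, in the following three cases.

| case | $S$ | $r$ | $a$ | $b$ | $P_\lambda$ |
|---|---|---|---|---|---|
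| generic, $\dim U=m\ge n$ | $\mathrm{Sym}(U\otimes W)$ | $n$ | 2 | $m-n$ | $\mathbb S_\lambda U\otimes\mathbb S_\lambda W$ |
| skew | $\mathrm{Sym}(\Lambda^2W)$ | $\lfloor n/2\rfloor$ | 4 | $2(n-2r)$ | $\mathbb S_{(\lambda_1,\lambda_1,\dots,\lambda_r,\lambda_r)}W$ |
| symmetric | $\mathrm{Sym}(\mathrm{Sym}^2W)$ | $n$ | 1 | 0 | $\mathbb S_{2\lambda}W$ |

Let $N=\dim S$, let $\mathfrak m$ be the homogeneous maximal ideal, and let $G=GL(U)\times GL(W)$ or $GL(W)$. Let $I_p$ be the ideal of $p\times p$ minors, or of $2p\times2p$ Pfaffians. The invariants we study are
$$\epsilon^j(I)=\lim_{d\to\infty}\frac{N!\,\ell(H^j_{\mathfrak m}(S/I^d))}{d^N},\qquad \mathfrak J^j(I)=\lim_{d\to\infty}\frac{(N-1)!\,\ell(H^j_{\mathfrak m}(I^{d-1}/I^d))}{d^{N-1}}.$$
We define $\epsilon^j$ in the same way for other filtrations, such as symbolic powers.

### Previous results

* Jeffries, Montaño and Varbaro [JMV] computed $\epsilon^0(I_p)$ and $\mathfrak J^0(I_p)$ in all three cases.
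* Li [Li], extending Kenkel [Ken], settled the case $p=r$, $b>0$. Exactly one index $j$ gives finite nonzero length, and both limits equal the degree of a Grassmannian or an orthogonal Grassmannian. The module structures for these same ideals were later studied in [Si, LP].
* For invariant thickenings of generic determinantal ideals and $j\le m+n-2$, Dao and Montaño proved that the lim sup defining $\epsilon^j$ is finite [DM, Cor. 5.4]. For arbitrary ideals, even $\epsilon^0$ can be irrational [CHST].
* Raicu [R] and Perlman [P] computed the characters of $H^j_{\mathfrak m}(S/I)$ for invariant $I$ in the generic and skew cases. In the symmetric case the relevant spectral sequence does not degenerate [RW16, Rem. 2.7]. Li records this case as open and asks about $I_{n-1}$ [Li, Question 7.1].

### Results

For $A\subseteq[r]=\{1,\dots,r\}$ put
$$h(A)=\sum_{i\in A}\bigl(1+a(i-1)\bigr),\qquad \sigma_A(x)=\sum_{i\notin A}x_i .$$
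Fix $1\le p<r$. A *type* is a pair $(A,s)$ with $|A|<p$, $s\ge0$ and $\{r-s+1,\dots,r\}\subseteq A$. Its *degree* is $h(A)+bs$. In the symmetric case put
$$T(A,s)=\{i\text{ even}:\ 0<i<r-s,\ \text{exactly one of }i,i+1\text{ lies in }A\}.$$
In the other two cases put $T(A,s)=\emptyset$. Write $\tau_iA=A\,\triangle\,\{i,i+1\}$.

We consider three families of modules $M_d$, each with its *admissible* types.

* For $I_p^{d-1}/I_p^d$, all types are admissible.
* For $S/I_p^d$, take the types with $1\notin A$, and discard those for which $|A|=p-1$ and $T(A,s)$ is nonempty and disjoint from $A$.
* For $S/I_p^{(d)}$, take the types admissible for $S/I_p^d$ that have $|A|=p-1$.

Let $\omega$ be the measure on $\{x_1\ge\dots\ge x_r\ge0\}$ with density
$$\rho(x)=C\prod_i x_i^b\prod_{i<k}(x_i-x_k)^a,$$
where $C\in\mathbb Q$ is fixed by $\omega\{\sum x_i\le1\}=1$. Put
$$\Delta=\{1\ge x_1\ge\dots\ge x_r\ge0\},\qquad R_A=\{x\in\Delta:\ p-|A|-1+x_1\le\sigma_A(x)\le p-|A|\}.$$
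If $T(A,0)=\emptyset$, let $R_A^\circ=R_A$. Otherwise let $i(x)\in T(A,0)$ minimize $x_i-x_{i+1}$. This index is unique for almost all $x$, and we let
$$R_A^\circ=\{x\in R_A: x\notin R_{\tau_{i(x)}A}\}.$$

**Theorem A.** *Let $1\le p<r$, and let $M_d$ be one of the three families.*

1. *If no admissible type has degree $j$, then $H^j_{\mathfrak m}(M_d)=0$ for all $d$.*
2. *If an admissible type with $s\ge1$ has degree $j$, then $H^j_{\mathfrak m}(M_d)$ has infinite length for all $d\gg0$.*
3. *In all other cases the length is finite for all $d$, and the corresponding multiplicity exists and is a positive rational number. It equals*
$$\epsilon^j=\sum_A\omega(R_A^\circ)\quad\text{for } S/I_p^d\text{ and }S/I_p^{(d)},$$
$$\mathfrak J^j=\frac1N\sum_A(p-|A|)\int_{\Delta\cap\{\sigma_A=p-|A|\}}\rho\quad\text{for }I_p^{d-1}/I_p^d .$$
*The sums run over the admissible types $(A,0)$ of degree $j$. The measure on the slice is obtained by omitting one coordinate $x_i$ with $i\notin A$.*

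The mass $\omega(\Delta)$ is the degree of the Grassmannian, the spinor variety or the Lagrangian Grassmannian, respectively. Li's formula is the boundary case $p=r$, where the only region is $\Delta$ itself (see §6).

**Theorem B.** *Let $S=\mathfrak a_0\supseteq\mathfrak a_1\supseteq\cdots$ be a multiplicative filtration by nonzero $G$-invariant ideals with finitely generated Rees algebra, for example the powers of any nonzero invariant ideal. Suppose that $H^j_{\mathfrak m}(S/\mathfrak a_d)$ has finite length for $d\gg0$. Then this length is eventually a quasi-polynomial in $d$, and the limit $\epsilon^j$ exists and is rational.*

Both theorems rest on **Theorem C** in §3, which gives the character of $H^j_{\mathfrak m}(S/I)$ for every nonzero invariant ideal $I$. They yield the following answer to Li's question.

**Corollary D.** *In the symmetric case, let $n\ge3$ and $d\gg0$. Then $H^j_{\mathfrak m}(S/I_{n-1}^d)$ is nonzero of finite length exactly for*
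$$j\in\{0,2\}\quad(n=3),\qquad j\in\{0,2,3,\dots,n-1,\ n+1\}\quad(n\ge4).$$
*It has infinite length exactly for $j=n$ and $n+2\le j\le N-3$. The limits $\epsilon^j(I_{n-1})$ and $\mathfrak J^j(I_{n-1})$ exist whenever the respective lengths are finite. They need not equal the degree of a Lagrangian Grassmannian: for $n=3$ we have $\epsilon^2(I_2)=13/2$.*

The case $j=0$ of Theorem A is covered by [JMV]. The generic and skew cases of Theorem C are those of [R, P], whose method of filtering $S/I$ we follow. To my knowledge, Theorems A and B for $j>0$ (outside the cases of [Li]) and the symmetric case of Theorem C are new.

## 2. Blocks and cells

We use the following results of [DEP, AD, Ab]; see also [JMV, §4]. We have $S=\bigoplus P_\lambda$, summed over partitions with at most $r$ parts, and $S\cdot P_\lambda=\bigoplus_{\mu\ge\lambda}P_\mu$ for the coordinatewise order. Write $\lambda\in I$ for $P_\lambda\subseteq I$. Then
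$$\lambda\in I_p^{(d)}\iff\lambda_p+\dots+\lambda_r\ge d,\qquad \lambda\in I_p^d\iff\sum_i\min(\lambda_i,d)\ge pd.\tag{1}$$
The second equivalence restates $I_p^d=\bigcap_{q\le p}I_q^{((p-q+1)d)}$.

A subset of a poset is *convex* if it contains everything between any two of its elements. A convex set of partitions defines an equivariant subquotient of $S$.

A *tail of level $l$* is a partition $z=(z_{l+1},\dots,z_r)$. For $l<r$ and $c\ge z_{l+1}$, the *block*
$$\{\lambda:\ \lambda_1,\dots,\lambda_l\ge c,\ \ \lambda_k=z_k\text{ for }k>l\}$$
defines a module $J_{c,z}$, generated by $P_{(c^l,z)}$. Put $J_z=J_{z_{l+1},z}$.

Let $\theta=a/2$. A *weight* is a sequence $\nu_1\ge\dots\ge\nu_r$ in $\mathbb Z$ (in $\frac12\mathbb Z$ in the symmetric case) such that none of the numbers
$$y_i=\nu_i+\theta(r-i)$$
lies in $\{-1,\dots,-b\}$. Put $s(\nu)=\#\{i:y_i<0\}$. In the three cases, let $V_\nu$ be
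$$\mathbb S_{(\nu,0^{m-n})}U\otimes\mathbb S_\nu W,\qquad \mathbb S_{(\nu_1,\nu_1,\dots,\nu_r,\nu_r,0^{n-2r})}W,\qquad \mathbb S_{2\nu}W .$$
Here a non-dominant index is first sorted by Bott's algorithm [We, Cor. 4.1.9]. The $V_\nu$ are nonzero, irreducible and pairwise non-isomorphic.

For $\nu_r\ge0$, Weyl's formula shows that $\dim V_\nu$ is a polynomial in $\nu$ of degree $N-r$, and
$$\dim V_\nu=\rho(\nu)/N!+\text{lower terms}.\tag{2}$$
The constant is determined by $\sum_{|\lambda|\le d}\dim P_\lambda\sim d^N/N!$.

For $A\subsetneq[r]$ put $\nu_i^A=\nu_i+\theta\,\#\{k\in A:k>i\}$. We call $(\nu,A)$ a *cell* if
$$\nu_i^A\in\mathbb Z_{\ge0}\quad(i\notin A),\qquad \nu_i^A\in\theta(i-1)+\mathbb Z\quad(i\in A).$$
Its *degree* is $h(A)+b\,s(\nu)$. Its *tail* is $z(\nu,A)=(\nu_i^A)_{i\notin A}$, of level $l=|A|$. If $\beta_{l+1}<\dots<\beta_r$ are the elements of $[r]\setminus A$, then
$$z_k+\theta(r-k)=y_{\beta_k}.\tag{3}$$
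Hence $A$ contains the last $s(\nu)$ indices, and $A$ is determined by $\nu$ and $z$.

**Lemma 1.** *The module $H^j_{\mathfrak m}(J_{c,z})$ is the sum of the $V_\nu$ over the cells $(\nu,A)$ of degree $j$ and tail $z$ such that $1\notin A$ or $\nu_1^A<c$. For $J_z$, only cells with $1\notin A$ occur.*

*Proof.* The case $l=0$ is clear. Otherwise let $\mathbb G$ be, in the three cases:

* the product of the Grassmannians of rank $l$ quotients of $U$ and $W$, with $\eta=Q_U\otimes Q_W$;
* the Grassmannian of rank $2l$ quotients of $W$, with $\eta=\Lambda^2Q$;
* the Grassmannian of rank $l$ quotients of $W$, with $\eta=\mathrm{Sym}^2Q$.

The rank of $\eta$ is $l\kappa$, where $\kappa=1+\theta(l-1)$. Let $\mathcal V$ be the irreducible homogeneous bundle whose space of sections is $P_{(c^l,z)}$. By [RW14, §3], [RW16, Lemmas 2.3 and 2.5] and local duality,
$$H^j_{\mathfrak m}(J_{c,z})=H^{j-l\kappa}(\mathbb G,\ \mathcal V\otimes\det\eta^*\otimes\mathrm{Sym}\,\eta^*).$$
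The irreducible summands of this bundle have index $(\alpha,z)$, in the conventions used for $P_\lambda$. Here $\alpha_1\ge\dots\ge\alpha_l$ lie in $c-\kappa-\mathbb Z_{\ge0}$, and each such $\alpha$ occurs once.

By Bott's theorem, a summand has cohomology exactly when the entries of $(\alpha,z)+\theta(r-1,\dots,0)$ differ pairwise by at least $\theta$ and avoid $\{-1,\dots,-b\}$. Sort these entries into $y_1>\dots>y_r$. Let $\nu$ be the resulting weight, and let $A=\{i_1<\dots<i_l\}$ be the positions of the entries that come from $\alpha$. The summand contributes $V_\nu$ in degree
$$l\kappa+a\sum_t(i_t-t)+b\,s(\nu)=h(A)+b\,s(\nu).$$
We have $\alpha_t=\nu_{i_t}-\theta(i_t-t)$, so the congruences on $\alpha$ are those in the definition of a cell.

It remains to translate $\alpha_1\le c-\kappa$. If $1\in A$, it says $\nu_1^A<c$. This fails for $c=z_{l+1}$, because $\nu_1^A\ge z_{l+1}$. If $1\notin A$, it is automatic, since $\alpha_1\le\nu_1-\theta=z_{l+1}-\theta(l+1)\le c-\kappa$. ∎

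Put $T(\nu)=\{i<r:\ \nu_i-\nu_{i+1}\notin\mathbb Z,\ y_{i+1}\ge0\}$. This set is empty in the generic and skew cases.

**Lemma 2.** *In the symmetric case, let $(\nu,A)$ be a cell. Then $T(\nu)=T(A,s(\nu))$. If exactly one of $i,i+1$ lies in $A$, then $(\nu,\tau_iA)$ is a cell if and only if $i\in T(\nu)$.*

*Proof.* Let $\chi$ be the indicator function of $A$. The cell conditions give
$$\nu_i-\nu_{i+1}\equiv(\chi_i-\chi_{i+1})(i-1)/2\pmod{\mathbb Z},$$
which proves the first claim.

For fixed $|A|$, the cell conditions prescribe the class modulo $\mathbb Z$ of each term of the two subsequences $(y_i)_{i\in A}$ and $(y_i)_{i\notin A}$. They also require the second subsequence to be nonnegative. Exchanging $y_i$ and $y_{i+1}$ preserves these conditions exactly when $y_i-y_{i+1}\in\mathbb Z$ and $y_{i+1}\ge0$. ∎

The next lemma is a form of the homological perturbation lemma.

**Lemma 3.** *Let a convex set of partitions be divided into blocks indexed by a finite poset $\Pi$, so that the map sending a partition to its block preserves order. For convex $\Pi'\subseteq\Pi$, let $M_{\Pi'}$ be the corresponding subquotient of $S$. For each irreducible representation $V$, the space*
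$$K=\bigoplus_{x\in\Pi}\mathrm{Hom}_G(V,H^\bullet_{\mathfrak m}(M_{\{x\}}))$$
*has a differential of degree one that strictly increases $x$, with the following property. For every convex $\Pi'$, the subquotient of $K$ indexed by $\Pi'$ computes $\mathrm{Hom}_G(V,H^\bullet_{\mathfrak m}(M_{\Pi'}))$, compatibly with quotient maps.*

*Proof.* We have $H^j_{\mathfrak m}(M)=\mathrm{Tor}^S_{N-j}(M,H^N_{\mathfrak m}(S))$. The Koszul resolution of the diagonal computes this from $M\otimes\Lambda^{N-\bullet}S_1\otimes H^N_{\mathfrak m}(S)$. Apply $\mathrm{Hom}_G(V,-)$. The result is a complex $\bigoplus_xC_x$ with differential $d_0+d_1$, where $d_0$ preserves $x$ and $d_1$ strictly increases it.

Choose for each $(C_x,d_0)$ a contraction onto its cohomology, with inclusion $\iota$, projection $q$ and homotopy $H$. The perturbation lemma gives a differential $\sum_{k\ge0}q\,d_1(Hd_1)^k\iota$ on $K$ and a quasi-isomorphism $\sum_{k\ge0}(Hd_1)^k\iota$. These sums are finite. Their components from $x$ to $x'$ involve only indices between $x$ and $x'$, so they restrict compatibly to all convex subsets. ∎

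## 3. Local cohomology of all invariant thickenings

Let $I\ne0$ be an invariant ideal. For a tail $z$ of level $l$, write $z\in I$ if $(t^l,z)\in I$ for $t\gg0$. In particular the empty tail lies in $I$. Let $z^-$ be $z$ with its first entry deleted, and put
$$Z(I)=\{z:\ z\notin I,\ z^-\in I\}.$$
If $I$ is generated in degrees at most $e$, then $z_{l+1}<e$ for all $z\in Z(I)$. So $Z(I)$ is finite.

Let $K(\nu,I)$ be the graded vector space with basis the sets $A$ such that $(\nu,A)$ is a cell, $1\notin A$ and $z(\nu,A)\in Z(I)$. The degree of $A$ is that of the cell. Define
$$\delta A=\sum_{i\in T(\nu)\cap A}(-1)^{\#\{k\in T(\nu)\setminus A\,:\,k<i\}}\ \tau_iA,\tag{4}$$
omitting terms that are not basis elements.

**Theorem C.** *$K(\nu,I)$ is a complex, and as $G$-modules*
$$H^j_{\mathfrak m}(S/I)\cong\bigoplus_\nu V_\nu\otimes H^j(K(\nu,I)).$$

*Proof.* **Step 1: the possible differentials.** Each $\lambda\notin I$ has exactly one tail in $Z(I)$, and no partition with such a tail lies in $I$. So $S/I$ is divided into the blocks $J_z$, $z\in Z(I)$. For tails $z,z'$ of levels $l,l'$, put $z\preceq z'$ if $l\ge l'$ and $z_k\le z'_k$ for all $k>l$. This order satisfies the hypothesis of Lemma 3. Lemmas 1 and 3 therefore give a differential $\delta'$ on $K(\nu,I)$ that computes the multiplicity of $V_\nu$. They also show that no other irreducibles occur.

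Suppose $A'$ occurs in $\delta'A$. By (3), $\beta'_k\le\beta_k$ for $k>l$. Since $\beta_{l+1}=1=\beta'_{l'+1}$, this forces $l'=l$. Comparing degrees gives
$$1=h(A')-h(A)=a\sum_k(\beta_k-\beta_k').$$
If $a>1$, then $\delta'=0$ and the proof is complete. From now on we are in the symmetric case. By Lemma 2, $A'=\tau_iA$ for some $i\in T(\nu)\cap A$.

**Step 2: two intertwining operators.** Let $e_1,\dots,e_n$ be a basis of $W$, and put $x_{ik}=e_ie_k\in S$. Define derivations by $\partial_{ik}x_{uv}=\delta_{iu}\delta_{kv}+\delta_{iv}\delta_{ku}$. The matrix unit $E_{uv}\in\mathfrak{gl}(W)$ acts on $S$ as $\sum_kx_{uk}\partial_{kv}$. Define equivariant operators
$$D:W^*\otimes S\to W\otimes S,\qquad e_i^*\otimes f\mapsto\sum_ke_k\otimes\partial_{ki}f,$$
$$X:W\otimes S\to W^*\otimes S,\qquad e_k\otimes f\mapsto\sum_ue_u^*\otimes x_{uk}f.$$
Let $\Omega=\sum E_{uv}\otimes E_{vu}$. For any rational $G$-module $H$, put $\Phi=-\Omega$ on $W^*\otimes H$ and $\Psi=\Omega+n+1$ on $W\otimes H$. These are the operators of the classical characteristic identities [Gr]. For $H=S$, direct calculation gives
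$$XD=\Phi,\qquad DX=\Psi,\qquad\text{hence}\qquad\Psi D=D\Phi .$$

Write $\mathbf e_i$ for the $i$-th unit vector. The Casimir element acts on $\mathbb S_\mu W$ by $\sum\mu_i(\mu_i+n+1-2i)$. It follows that:

* $\Phi$ acts on $\mathbb S_{\mu-\mathbf e_i}W\subseteq W^*\otimes\mathbb S_\mu W$ by $\mu_i+n-i$;
* $\Psi$ acts on $\mathbb S_\gamma W\subseteq W\otimes\mathbb S_{\gamma-\mathbf e_q}W$ by $\gamma_q+n+1-q$.

For a fixed dominant $\gamma$, the latter numbers are distinct for distinct $q$. This proves:

> $(*)$ If $D':W^*\otimes H\to W\otimes H'$ is equivariant and $\Psi D'=D'\Phi$, then for each copy of $\mathbb S_\mu W$ in $H$, the map $D'$ sends $\mathbb S_{\mu-\mathbf e_i}W\subseteq W^*\otimes\mathbb S_\mu W$ into $W\otimes H'_{\mu-2\mathbf e_i}$.

The subscript denotes an isotypic component, which is zero if the index is not dominant.

**Step 3: every possible coefficient is nonzero.** Let $A$ and $A'=\tau_iA$ be basis elements, with $i\in T(\nu)\cap A$. Let $z$ be the tail of $A$, and define $k$ by $\beta_k=i+1$. The tail of $A'$ is $z+w\mathbf e_k$, where $w=y_i-y_{i+1}$ is a positive integer.

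For $0\le t\le w$, the tails $z,z+\mathbf e_k,\dots,z+t\mathbf e_k$ form an interval of $Z(I)$. Its module is $Q_t=L/L_t$, for the invariant ideals
$$L=\{\lambda:\lambda_q\ge z_q\text{ for all }q>l\},$$
$$L_t=\{\lambda\in L:\ \lambda_k>z_k+t,\text{ or }\lambda_q>z_q\text{ for some }q>l,\ q\ne k\}.$$
Let $\pi:Q_t\to Q_{t-1}$ be the projection, and let $j=h(A)$. By (3), $A$ and $A'$ are the only cells of weight $\nu$ with tails in the interval for $Q_w$. If the coefficient of $A'$ in $\delta'A$ were zero, Lemma 3 would show that
$$\pi^w:H^j_{\mathfrak m}(Q_w)\to H^j_{\mathfrak m}(Q_0)$$
is nonzero on the $V_\nu$-component. We show that it is zero there.

For $q>l$ put $v_q=2z_q+n-q=2y_{\beta_q}$. Define
$$g(\xi)=(\xi-v_k)\prod_{q>l,\ q\ne k}(\xi-v_q)(\xi-v_q-2),\qquad \widetilde D=D\,g(\Phi).$$
By $(*)$, $\widetilde D$ sends the summand $\mathbb S_{2\lambda-\mathbf e_q}W$ of $W^*\otimes P_\lambda$ into $W\otimes P_{\lambda-\mathbf e_q}$. For $q>l$, the factor $g(\Phi)$ kills this summand if $\lambda_q=z_q$. It also kills it if $q\neq k$ and $\lambda_q=z_q+1$. Therefore
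$$\widetilde D(W^*\otimes L)\subseteq W\otimes L,\qquad \widetilde D(W^*\otimes L_t)\subseteq W\otimes L_{t-1}.$$
We obtain differential operators $\widetilde D:W^*\otimes Q_t\to W\otimes Q_{t-1}$ that satisfy
$$X\widetilde D=\pi\,\Phi g(\Phi),\qquad\Psi\widetilde D=\widetilde D\Phi.\tag{5}$$
Differential operators extend uniquely to localizations. So they act on Čech complexes and on local cohomology, and identities between them persist. The action of $\mathfrak{gl}(W)$ obtained in this way is the derivative of the $G$-action [Kem, §11]. Thus (5) holds on $H^j_{\mathfrak m}$, and all the maps are equivariant.

Put $\mu^t=2\nu-2(w-t)\mathbf e_i$. Then $\mu^t_i-\mu^t_{i+1}=2t-1$. So $\mu^t$ is dominant for $1\le t\le w$, while $\mu^0$ is not. We prove by induction on $t\geq1$ that $\pi^t$ kills $H^j_{\mathfrak m}(Q_t)_{\mu^t}$.

Let $F$ be an irreducible submodule of this component, and let $F'\subseteq W^*\otimes F$ be the nonzero summand of highest weight $\mu^t-\mathbf e_i$. By $(*)$,
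$$\widetilde DF'\subseteq W\otimes H^j_{\mathfrak m}(Q_{t-1})_{\mu^{t-1}}.$$
Hence $\pi^{t-1}\widetilde DF'=0$. For $t=1$ this holds because the target is zero, and for $t>1$ it holds by induction.

On $F'$, the operator $\Phi$ is the scalar $u=2y_{i+1}+2t>0$. Since $X$ commutes with $\pi$, equation (5) gives $u\,g(u)\,\pi^tF'=0$. Now $v_k<u$. For $q<k$ we have $v_q>2y_i\ge u$. For $q>k$ we have $v_q+2<2y_{i+1}+2\le u$. Thus $g(u)\ne0$, and $\pi^tF'=0$. So $\pi^t$ is not injective on the irreducible module $F$, and hence kills it.

The case $t=w$ is the required vanishing.

**Step 4: signs.** By Step 1, $H^\bullet_{\mathfrak m}(S/I)$ is, as a $G$-module, the direct sum over $l$ of the local cohomology of the subquotient formed by the level $l$ tails of $Z(I)$.

By (1), $Z(I_{l+1}^{(e)})$ consists of all level $l$ tails with $|z|<e$. For $e\gg0$ it contains the level $l$ tails of $Z(I)$ as a convex subset. By Lemma 3, it therefore suffices to identify the differential, up to rescaling the basis, for $I_{l+1}^{(e)}$ with $\nu$ fixed and $e\gg0$.

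In that case, by Lemma 2, the basis is a disjoint union of full cubes whose directions are the elements of $T(\nu)$. By Steps 1 and 3, $\delta'$ is supported on the edges and is nonzero on every edge. Since $\delta'^2=0$, the ratios of its coefficients to those of (4) form a $\mathbb C^*$-valued 1-cocycle on each cube. A cube is contractible, so rescaling the basis turns $\delta'$ into (4). ∎

## 4. Proof of Theorem B

If $s(\nu)\ge1$, every cell of weight $\nu$ contains $r$. Decreasing $\nu_r$ by a positive integer then leaves $K(\nu,I)$ unchanged. So when $H^j_{\mathfrak m}(S/\mathfrak a_d)$ has finite length, these weights do not contribute, and
$$\ell(H^j_{\mathfrak m}(S/\mathfrak a_d))=\sum_{\nu_r\ge0}\dim V_\nu\cdot\dim H^j(K(\nu,\mathfrak a_d)).\tag{6}$$
The ideal $\mathfrak a_d$ is generated in degrees at most $cd$, for a constant $c$. Hence only weights with $\nu_1\le cd$ contribute.

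The invariants of a maximal unipotent subgroup of $G$ in the Rees algebra form a finitely generated domain [Gro, Thm. 9.4]. So $\Sigma=\{(\lambda,d):\lambda\in\mathfrak a_d\}$ is a finitely generated semigroup, and the condition $z\in\mathfrak a_d$ is definable in Presburger arithmetic.

Only finitely many complexes $K(\nu,\mathfrak a_d)$ are possible, and each occurs on a Presburger set of pairs $(2\nu,d)$. Moreover $\dim V_\nu$ counts Gelfand–Tsetlin patterns, or pairs of them. Thus (6) counts the points of a Presburger family of finite sets with parameter $d$. Any such count is eventually a quasi-polynomial [Wo].

To obtain the limit, consider the level $l$ tails of $\lambda/e$, where $(\lambda,e)$ runs over the generators of $\Sigma$ with $e>0$. Let $\Gamma_l\subseteq\mathbb R^{r-l}$ be their convex hull plus $\mathbb R_{\ge0}^{r-l}$. This is a rational polyhedron, and $z\in\mathfrak a_d$ implies $z/d\in\Gamma_l$.

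Conversely, let $z(d)$ be tails with $z(d)/d\to x\in\operatorname{int}\Gamma_l$. There is a tail $z'\in\mathfrak a_e$, for some $e>0$, with $z'/e<x$ in every coordinate. For $d\gg0$ we have $z(d)\ge\lceil d/e\rceil z'$, and hence $z(d)\in\mathfrak a_d$.

Now let $x_1>\dots>x_r>0$ be such that no projection $(x_i)_{i\notin A}$ lies on the boundary of $\Gamma_{|A|}$. This excludes a null set. Let $\nu/d\to x$, with $\nu$ in a fixed class modulo $\mathbb Z^r$. Then $K(\nu,\mathfrak a_d)$ is eventually constant. It depends only on the class of $\nu$ and on which projections of $x$ lie in the $\Gamma_l$.

By (2) and dominated convergence, $N!/d^N$ times (6) converges to an integer linear combination of $\omega$-measures of rational polytopes. These measures are rational. ∎

## 5. Proof of Theorem A

### Ordinary and symbolic powers

By (1), $Z(I_p^d)$ consists of the tails of level $l<p$ with
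$$(p-l-1)d+z_{l+1}\le|z|<(p-l)d.\tag{7}$$
These inequalities imply $z_{l+1}<d$. The set $Z(I_p^{(d)})$ is the part with $l=p-1$, where the left inequality is automatic. Let $I$ be either of the two ideals.

If $T(\nu)\ne\emptyset$, fix $i\in T(\nu)$ minimizing $\nu_i-\nu_{i+1}$. Say that a basis element $A$ of $K(\nu,I)$ *survives* if $\tau_iA$ is not a basis element. If $T(\nu)=\emptyset$, all basis elements survive.

**Lemma 4.** *The dimension of $H^j(K(\nu,I))$ is the number of survivors of degree $j$.*

*Proof.* Assume $T(\nu)\ne\emptyset$. Consider one full cube with differential (4), and put $f(A)=|z(\nu,A)|$. Let $F^c$ be the subcomplex spanned by the $A$ with $f(A)\ge c$. Since $z_{l+1}=\nu_1+l/2$ is constant on the cube, (7) selects a subquotient $F^c/F^{c'}$.

An edge in direction $k$ raises $f$ by $y_k-y_{k+1}\ge y_i-y_{i+1}$. For $i\in A$, we therefore have $\delta A=\pm\tau_iA$ plus terms $A'$ with $i\in A'$ and $f(A')\ge f(\tau_iA)$. Replacing each such basis element $\tau_iA$ by $\delta A$ thus preserves the filtration.

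This splits the filtered complex into acyclic two-term complexes, with filtration levels $f(A)$ and $f(\tau_iA)$. Such a summand contributes to the cohomology of $F^c/F^{c'}$ exactly when just one of these levels lies in $[c,c')$. ∎

Every survivor has admissible type $(A,s(\nu))$. Indeed, suppose $|A|=p-1$ and $T(\nu)$ is nonempty and disjoint from $A$. Then $f(\tau_iA)<f(A)<d$, so $A$ does not survive. This proves part 1.

Conversely, let $(A,s)$ be admissible. Put $l=|A|$ and $T=T(A,s)$, and note that $[r]\setminus A\subseteq[r-s]$. We claim that there is a nonempty open set of points $1>x_1>\dots>x_{r-s}>0$ with two properties:

* $\sigma_A(x)$ lies in the interior of the interval $[p-l-1+x_1,\ p-l]$;
* if $T\ne\emptyset$, a unique $i\in T$ minimizes $x_i-x_{i+1}$, and $\sigma_{\tau_iA}(x)$ lies outside this interval.

Suppose first that $l<p-1$. Since $0<p-l-1<r-l-1$, we can choose $1=x_1>\dots>x_{r-s}>0$ with $\sigma_A(x)=p-l$. Perturb $x$ slightly so that the first property holds and the gaps $x_i-x_{i+1}$ are distinct. The interval has length $1-x_1$, which is less than every gap. So the second property holds too.

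Suppose now that $l=p-1$. Then $\sigma_A(x)>x_1$, because $r-l\ge2$. If $T=\emptyset$, take $x$ small. Otherwise admissibility provides some $i\in T\cap A$. Make the $i$-th gap strictly the smallest, and rescale so that $\sigma_A(x)<1<\sigma_A(x)+x_i-x_{i+1}$. This proves the claim.

Let $s\ge1$ and $d\gg0$. Choose $(\nu_1,\dots,\nu_{r-s})$ at bounded distance from $dx$, and choose the last $s$ entries sufficiently negative, all in the classes modulo $\mathbb Z$ prescribed by $A$. This gives infinitely many survivors of degree $h(A)+bs$, which proves part 2.

In the situation of part 3, every survivor of degree $j$ has $0\le\nu_r\le\nu_1<d$. So the length is finite. For fixed $A$, the weights run over one coset of $\mathbb Z^r$, and we have $|z|=\sigma_A(\nu)+O(1)$ and $z_{l+1}=\nu_1+O(1)$. By (2), (7) and Lemma 4, the normalized contribution of $A$ is a Riemann sum converging to $\omega(R_A^\circ)$. This number is positive by the claim. It is rational because, up to a null set, $R_A^\circ$ is a finite union of rational polytopes.

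### The quotients $I_p^{d-1}/I_p^d$

Classify the partitions in this quotient by $l=\#\{i:\lambda_i\ge d\}$. By (1), they form the blocks $J_{d,z}$ with $l<p$, $z_{l+1}<d$ and
$$(p-l)(d-1)\le|z|<(p-l)d.\tag{8}$$
Order these blocks by $z\preceq z'$ if $l\le l'$ and $z_k\le z_k'$ for all $k>l'$. Lemmas 1 and 3 give, for each $\nu$, a complex whose basis consists of the cells satisfying (8) and $\nu_1^A<d$. Now $1\in A$ is allowed.

If $A'$ occurs in the differential of $A$, then
$$1=h(A')-h(A)=\sum_{l<k\le l'}\bigl(1+a(\beta_k-1)\bigr)+a\sum_{k>l'}(\beta_k-\beta'_k).$$
All terms are nonnegative by (3). This leaves two possibilities.

* $A'=\tau_iA$ with $i\in T(\nu)$. Then (8) for both cells gives $\nu_i-\nu_{i+1}<p$.
* $A'=A\cup\{1\}$. Then (8) for both cells gives $\nu_1^A=\nu_1^{A'}=|z|-|z'|>d-p$.

So a cell spans a direct summand with zero differential whenever
$$\nu_1^A\le d-p\quad\text{and}\quad\nu_i-\nu_{i+1}\ge p\ \text{ for all }i<r-s(\nu).\tag{9}$$

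Part 1 is immediate. For any type $(A,s)$ we have $0<p-l<r-l$, so there is a point $1>x_1>\dots>x_{r-s}>0$ with $\sigma_A(x)=p-l$. For $d\gg0$, choose the first $r-s$ entries of $\nu$ at bounded distance from $dx$, in the prescribed classes and with $|z|=(p-l)d-1$. Then (8) and (9) hold. If $s\ge1$, there are infinitely many choices for the remaining entries. This proves part 2.

In the situation of part 3, all cells of degree $j$ have $0\le\nu_r\le\nu_1<d$. For fixed $A$, condition (8) places them on $p-l$ parallel lattice hyperplanes $\sigma_A(\nu)=(p-l)d+O(1)$. The hyperplane $\sigma_A=p-l$ meets the interior of $\Delta$, so only $O(d^{r-2})$ of these cells violate (9). By (2), they contribute $O(d^{N-2})$ to the length.

Summing (2) over the remaining cells gives
$$\frac{d^{N-1}}{N!}\,(p-l)\int_{\Delta\cap\{\sigma_A=p-l\}}\rho\ +\ o(d^{N-1}).$$
The integral is positive and rational. This proves part 3. ∎

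## 6. Consequences

**Proof of Corollary D.** Here the degree of a type is $\sum_{i\in A}i$, with $A\subseteq\{2,\dots,n\}$ and $|A|\le n-2$. The degree is never $1$, and it is at most $N-3$. If $s\ge1$, then $n\in A$, so the degree is $n$ or at least $n+2$.

All these degrees occur for admissible types with $s\ge1$.

* For $n\ge4$, take $A=\{n\}\cup A_0$ with $A_0\subseteq\{2,\dots,n-1\}$ and $|A_0|\le n-4$. The sums of the $k$-element subsets $A_0$ fill the interval from $k(k+3)/2$ to $k(2n-1-k)/2$. These intervals leave no gaps for $1\le k\le n-4$. We obtain the degree $n$ and all degrees from $n+2$ to $N-6$.
* For $2\le k<n$, take $A=[n]\setminus\{1,k\}$ and $s=n-k$. Then $T(A,s)\subseteq A$, so the type is admissible. Its degree is $N-1-k$, which supplies the remaining degrees.

With $s=0$, the following sets are admissible: $\emptyset$, the singletons $\{j\}$ for $2\le j<n$, and $\{2,n-1\}$ when $n\ge4$. Theorem A now gives the lists of indices and the existence of the limits.

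Finally let $n=3$. Put $u=x_1-x_2$, $v=x_2-x_3$ and $t=x_3$. Then $\rho=2880\,uv(u+v)$, and integration over a simplex gives
$$\omega\{\alpha u+\beta v+\gamma t\le1\}=\frac{8(\alpha+\beta)}{\alpha^3\beta^3\gamma}.$$
The only type of degree 2 has $A=\{2\}$, and $\tau_2A=\{3\}$. Hence
$$\epsilon^2(I_2)=\omega\{x_1+x_3\le1\}-\omega\{x_1+x_2\le1\}=8-\tfrac32=\tfrac{13}2.\qquad∎$$

In this example $\mathfrak J^2(I_2)=8$, while $\omega(\Delta)=16=\deg LG(3,6)$. So the equality $\epsilon^j=\mathfrak J^j$ in Li's theorem does not persist either.

**Relation with Li's theorem.** Let $\mathcal X$ be $Gr(n,m+n)$, the spinor variety $OG_+(n,2n)$, or $LG(n,2n)$, in its minimal embedding. The classical branching rule for rectangular representations [O] gives
$$h^0(\mathcal X,\mathcal O(t))=\sum_{\lambda_1\le t}\dim P_\lambda .$$
By (2), it follows that $\omega(\Delta)=\deg\mathcal X$.

For $p=r$, only $A=\{2,\dots,r\}$ occurs in Theorem C. If $b>0$, the weights in degree $j=h(A)$ are the partitions with $\nu_1+\theta(r-1)<d$. Thus
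$$\ell\bigl(H^j_{\mathfrak m}(S/I_r^d)\bigr)=h^0\bigl(\mathcal X,\mathcal O(d-1-\theta(r-1))\bigr),$$
and the leading coefficient gives Li's value $\epsilon^j=\deg\mathcal X$.

**Two non-maximal examples.** Let $r=3$, $b=0$, $p=2$ and $a>1$. In the coordinates $u,v,t$ above, $\rho$ does not depend on $t$. Therefore $\omega(R_{\{2\}})=\omega\{u+v+2t\le1\}=\frac12\deg\mathcal X$. This gives $\epsilon^3=21$ for the $2\times2$ minors of a generic $3\times3$ matrix. It gives $\epsilon^5=143$ for the $4\times4$ Pfaffians of a $6\times6$ skew-symmetric matrix.
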